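\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oo}{\omega^{(2)}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sT}{\mathsf{T}}
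\newcommand{\eps}{\varepsilon}

\title{Random dynamical systems for rough evolution equations with diffusion coefficients of optimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many derivatives the diffusion coefficient must have for a parabolic evolution equation, driven by a fractional Brownian motion with Hurst index $H\in(1/3,1/2]$, to generate a random dynamical system. For an arbitrary analytic semigroup the threshold is $1/H$. Suppose that the generator acts on a Hilbert space and obeys the Weyl law of dimension $d$, and that the coefficient maps into the domain of its $\beta$-th power, where $1-2H<\beta\le H$. Then the threshold drops to $\max\{\frac{1+\beta}{H+\beta},\frac{d}{(d+2)H}\}$. Counterexamples show that both thresholds are sharp.
\end{abstract}

\section{Introduction}

The subject of this paper is the rough evolution equation
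\begin{equation}\label{eq}
dy_t=(Ay_t+F(y_t))\,dt+G(y_t)\,d\omega_t,\qquad y_0=\xi\in W.
\end{equation}
The operator $A$ generates an analytic $C_0$-semigroup $S$ on a separable Banach space $W$, and the drift $F$ is Lipschitz. The noise $\omega$ is a fractional Brownian motion in a Hilbert space $V$ with Hurst index $H\in(1/3,1/2]$. The diffusion coefficient maps $W$ into $\cL(V,D_\beta)$, where $D_\beta$ is the domain of $(-A)^\beta$.

A random dynamical system \cite{Arnold} requires \eqref{eq} to be solved for all initial data outside a single null set. Kolmogorov's continuity criterion cannot deliver this in infinite dimensions, and one turns to pathwise integration instead \cite{GT,GLS}. Hesse and Neam\c tu \cite{HN} proved in this way that \eqref{eq} has unique global solutions and generates a random dynamical system, provided that $G$ is of class $C^3_b$ and $(1-H)/2<\beta<H$. Three derivatives are also assumed in the later theory on scales of spaces \cite{GH,GHN,HN2}.

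For ordinary equations driven by an $\alpha$-H\"older rough path, more than $1/\alpha$ derivatives suffice \cite{Lyons}, and Davie \cite{Davie} showed that this number cannot be lowered. His counterexamples adapt the coefficient to the driving path, so they leave room for an improvement when the coefficient is fixed and the path is random. Matsuda and Mayorcas \cite{MM} found such an improvement in finite dimensions. For uniformly elliptic coefficients with more than $(1-H)/H$ derivatives, the adapted solution from a given point is unique. Their work leaves open both the existence of a flow and uniqueness path by path. Moreover, uniform ellipticity is not available for \eqref{eq}.

We find the number of derivatives which \eqref{eq} requires. Let $1-2H<\beta\le H$, a range which contains that of \cite{HN}, and let $G\in C_b^\gamma$. Theorem~\ref{thm:main} states that, almost surely, \eqref{eq} has exactly one global solution for every $\xi\in W$, and that these solutions form a random dynamical system, in each of two cases:
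\begin{itemize}
\item[(i)] $\gamma>1/H$;
\item[(ii)] $W$ is a Hilbert space, the singular values of $A^{-1}$ are $O(n^{-2/d})$, and
\begin{equation}\label{gammac}
\gamma>\gamma_c:=\max\Big\{\frac{1+\beta}{H+\beta},\ \frac{d}{(d+2)H}\Big\}.
\end{equation}
\end{itemize}
Theorem~\ref{thm:sharp} states that neither $1/H$ nor $\gamma_c$ can be lowered.

Case (i) is deterministic and is the expected counterpart of Lyons' theorem. The main contribution is case (ii). It lies strictly below the rough path threshold, needs no ellipticity of $G$, and covers second order elliptic operators on bounded smooth domains of $\R^d$. For $d\le4$ we have $\gamma_c=(1+\beta)/(H+\beta)<2$. For such operators the three derivatives in \cite{HN} may therefore be replaced by $(3-H)/(1+H)$, which is $5/3$ for Brownian motion. Two questions are not settled here. One is the case of equality in (i) and (ii). The other is whether more smoothing helps: if $\beta>H$, our theorem applies with $\beta$ replaced by $H$, but we do not claim that it is then optimal.

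The two terms in \eqref{gammac} have different origins. Fast modes of the solution are correlated with the noise and create a drift which need not be Lipschitz; this gives the first term. Near time $t$, about $t^{-d/2}$ modes of the initial datum are still visible and may encode the noise; this gives the second.

In case (ii) we estimate an operator-valued integral which drives the difference of two solutions. We use martingale cancellations as in L\^e's stochastic sewing lemma \cite{Le}, together with a conditioned Gaussian approximation related to those of \cite{MP,MM}. The estimate is made uniform in the initial datum by an induction on the time scale. A Lipschitz bound at short scales gives a squeezing property, as in the theory of attractors \cite{EFNT}. This limits the number of distinguishable solutions, and a union bound then gives the Lipschitz bound at the next scale. To pass from a Lipschitz flow to uniqueness we follow the idea of \cite{Davie,Shaposhnikov}.

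Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:det} contains the deterministic theory, including case (i), and Section~\ref{sec:sewing} the probabilistic estimate. Case (ii) is deduced in Section~\ref{sec:global}. The main theorem and the counterexamples are in Section~\ref{sec:rds}.

\section{Preliminaries}\label{sec:prelim}

After moving a multiple of the identity from $A$ to $F$, we may suppose that $S$ is exponentially stable. We write $|\cdot|_\lambda$ for the norm of $D_\lambda=D((-A)^\lambda)$ and $|\cdot|$ for any other norm. By \cite[Section~2.6]{Pazy},
\begin{equation}\label{sg}
|S(t)x|_{\lambda'}\le Ct^{\lambda-\lambda'}|x|_\lambda\quad(0\le\lambda\le\lambda'),\qquad
|S(t)x-x|\le Ct^\lambda|x|_\lambda\quad(0\le\lambda\le1).
\end{equation}
Increments are written $y_{st}=y_t-y_s$, and $\|y\|_{\lambda,J}$ is the supremum of $|y_{st}|/(t-s)^\lambda$ over $s<t$ in $J$. We use the same notation for functions of two times, and omit $J$ when it is clear. A map is of class $C^\gamma_b$ if it is bounded and has bounded Fr\'echet derivatives up to order $\lceil\gamma\rceil-1$, the last one being H\"older continuous with exponent $\gamma+1-\lceil\gamma\rceil$. We always assume:
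\begin{description}
\item[(F)] $F\colon W\to W$ is Lipschitz.
\item[(G)] $G\in C_b^\gamma(W;\cL(V,D_\beta))$, where $1-2H<\beta\le H$ and $\gamma>(1-H)/H$.
\end{description}
The next condition, in which $d>0$, is imposed only where stated.
\begin{description}
\item[(A$_d$)] $W$ is a Hilbert space and the singular values of $A^{-1}$ satisfy $s_n(A^{-1})\le Cn^{-2/d}$.
\end{description}
Note that
\begin{equation}\label{order}
\frac{1-H}{H}<\frac{1+H}{2H}\le\frac{1+\beta}{H+\beta}\le\gamma_c<\frac1H<3 .
\end{equation}
Since our conditions on $\gamma$ are open, we may suppose that $\gamma\in(1,2)\cup(2,3)$. Put $\delta=\min\{\gamma-1,1\}$. We fix $\alpha\in(1/3,H)$, $\beta'\in(0,\beta)$ and $\kappa$ such that
\begin{equation}\label{exponents}
1-\alpha<\kappa<\min\{2\alpha,\alpha+\beta'\},\qquad \alpha(2+\delta)>1 .
\end{equation}
These three numbers can be taken as close to $H$, $\beta$ and $H+\beta$ as we wish.

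\begin{definition}
Let $V\otimes V$ be the projective tensor product. A \emph{rough path} is a pair $\bo=(\omega,\oo)$ with values in $V$ and $V\otimes V$ such that $\oo_{st}=\oo_{su}+\oo_{ut}+\omega_{su}\otimes\omega_{ut}$ and
$\|\bo\|_J:=\|\omega\|_{\alpha,J}+\|\oo\|_{2\alpha,J}^{1/2}$ is finite for compact $J$. We denote by $\Omega$ the closure, for these H\"older norms, of the canonical lifts of smooth paths on $\R$ vanishing at $0$.
\end{definition}

The space $\Omega$ is Polish, and all rough paths below belong to it. The \emph{defect} of a function $\Xi$ of two times is $\Xi_{su}+\Xi_{ut}-\Xi_{st}$, for $s<u<t$. Suppose that the defect of a continuous $\Xi$ is bounded by a finite sum $\sum_ic_i(t-s)^{\rho_i}$ with $\rho_i>1$. The sewing lemma \cite[Lemma~4.2]{FH} then says that the Riemann sums of $\Xi$ converge to the increments of a path $I$, and that $|I_{st}-\Xi_{st}|\le C\sum_ic_i(t-s)^{\rho_i}$.

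The noise is $\omega=\sum_n\sqrt{\lambda_n}\,b^ne_n$. Here $(e_n)$ is an orthonormal basis of $V$, the $b^n$ are independent two-sided fractional Brownian motions, and $\sum_n\sqrt{\lambda_n}<\infty$. The iterated integrals $b^{ij}$ are the limits of those of the piecewise linear approximations. The convergence holds in the $2\alpha$-H\"older norm, almost surely along dyadic partitions and in all moments; see \cite{CQ} and \cite[Chapter~15]{FV}. Hence $\oo=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,b^{ij}e_i\otimes e_j$ converges absolutely. We obtain a random element $\bo$ of $\Omega$ which is self-similar, has stationary increments, and for which $\|\bo\|_{[0,1]}$ has all moments.

\begin{remark}
In \cite{HN} the covariance is only said to be of trace class. The argument there needs every bounded bilinear map to act on $\oo$, see \cite[Remark~4.1]{HN}, and this means that $\oo$ must lie in the projective tensor product. The condition $\sum_n\sqrt{\lambda_n}<\infty$ serves only to construct such a lift. Section~\ref{sec:det} applies to every $\bo\in\Omega$.
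\end{remark}

We use the Mandelbrot--Van Ness representation $\omega_t=\int(\sk(t-v)-\sk(-v))\,d\sw_v$. Here $\sk(r)=c_Hr^{H-1/2}\mathbf 1_{r>0}$, and $\sw$ is a two-sided Wiener process in $V$. Let $\cF_s$ be the completed $\sigma$-field of the increments of $\sw$ before time $s$. The conditional expectation $\E_s$ is realised by integrating out the later increments. For $r>s$ set
\[
Z_{s,r}=\int_{-\infty}^s\sk'(r-v)\,d\sw_v+\frac{H}{r-s}\int_s^r\sk(r-v)\,d\sw_v .
\]
Its $L^q$-norms are $C_q(r-s)^{H-1}$, so it is locally integrable in $r$. It replaces $\dot\omega_r$ inside conditional expectations.

\begin{lemma}\label{lem:Z}
If $s\le u<r$ and $\Phi$ is a bounded operator-valued function of $\omega_{sr}$ and of $\cF_s$-measurable variables, then
\begin{equation}\label{Z1}
\E_s[\Phi Z_{u,r}]=\E_s[\Phi Z_{s,r}].
\end{equation}
Moreover,
\begin{equation}\label{Z2}
\E_s\omega_{st}=\int_s^t\E_sZ_{s,r}\,dr,\qquad
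\E_s\oo_{st}=\int_s^t\E_s[\omega_{sr}\otimes Z_{s,r}]\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_{u,r}-Z_{s,r}=\int_s^rg\,d\sw$ with a deterministic scalar function $g$. Since $\frac H\ell\int_0^\ell\sk^2=\frac12\sk(\ell)^2$,
\[
\int_s^rg(v)\sk(r-v)\,dv=\int_{r-u}^{r-s}\sk\sk'+\tfrac12\sk(r-u)^2-\tfrac12\sk(r-s)^2=0 .
\]
So this centred Gaussian variable is independent of $(\cF_s,\omega_{sr})$, which gives \eqref{Z1}.

We check \eqref{Z2} in coordinates, with $Z^i$ formed from $b^i$. The function $m^i_r=\E_sb^i_{sr}$ is absolutely continuous with derivative $\E_sZ^i_{s,r}$. This is the first identity. For $i\ne j$, conditional independence and the approximation of $b^{ij}$ give $\E_sb^{ij}_{st}=\int_s^tm^i\,dm^j$, as required. For $i=j$, the conditional variance $\sigma_r^2$ of $b^i_{sr}$ is a multiple of $(r-s)^{2H}$. Therefore
\[
\E_s[b^i_{sr}Z^i_{s,r}]=m_r^i\dot m_r^i+\tfrac{H}{r-s}\sigma_r^2=\tfrac12\partial_r\E_s(b^i_{sr})^2 ,
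\]
and it remains to note that $b^{ii}_{st}=\frac12(b^i_{st})^2$.
\end{proof}

We shall also need a concentration inequality. Let $\mathfrak S_q$, $2\le q<\infty$, be the Schatten class of operators between two separable Hilbert spaces. It is $2$-smooth with constant $\sqrt{q-1}$, by \cite{BCL}. Hence, by \cite[Theorem~3.5]{Pinelis}, martingale differences in $\mathfrak S_q$ with $|M_i|\le a$ satisfy
\begin{equation}\label{pinelis}
\PP\Big(\Big|\sum_{i=1}^NM_i\Big|\ge a\sqrt{2(q-1)Nx}\Big)\le2e^{-x}.
\end{equation}

\textbf{Constants.} The constants $C$ and the small times $T_1$ may depend on $A$, $F$, the exponents and the law of the noise. They may also depend on upper bounds for the time horizon, for $\|\bo\|$ and for $\|G\|_{C^\gamma_b}$. A constant which depends on a stronger norm of $G$ is written $C'$.

\section{Pathwise solution theory}\label{sec:det}

For a continuous path $I$ in $D_{\beta'}$ with $I_0=0$, we define $\int_0^tS(t-r)\,dI_r$ by partial integration:
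\[
(\cS I)_t=I_t+\int_0^tAS(t-r)I_r\,dr .
\]
Other initial times are treated by translation. By \eqref{sg},
\begin{equation}\label{Ssup}
\sup_t|(\cS I)_t|\le C\sup_t|I_t|_{\beta'} .
\end{equation}
To keep track of the time scale we put $|x|_{(T)}=|x|+T^\kappa|x|_\kappa$.

\begin{lemma}\label{lem:linear}
On an interval $[0,T']$ with $T'\le T\le1$, let $y_t=S(t)\xi+\int_0^tS(t-r)g_r\,dr+(\cS I)_t$. Put $E=T\|g\|_\infty+T^\alpha\|I\|_\alpha$, where $g$ is measured in $W$ and $I$ in $D_{\beta'}$. Then
\[
\sup_t|y_t-S(t)\xi|_{(T)}\le CE,\qquad T^\kappa\|y-I\|_\kappa\le C(|\xi|_{(T)}+E),
\]
where $y-I$ is measured in $W$.
\end{lemma}

\begin{proof}
Apply \eqref{sg} and $\kappa<\alpha+\beta'$ to the identities
\begin{align*}
(\cS I)_t&=S(t)I_t-\int_0^tAS(t-r)I_{rt}\,dr,\\
y_{st}-I_{st}&=(S(t-s)-\mathrm{Id})y_s+\int_s^tS(t-r)g_r\,dr+\int_s^tAS(t-r)I_{sr}\,dr.\qedhere
\end{align*}
\end{proof}

The next lemma deals with initial data which lie only in $W$.

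\begin{lemma}\label{lem:sum}
Let $a\ge0$, $\eta>0$, and let $z\in C([0,T];W)$ satisfy $N:=\sup_{0<t\le T}|z_t|_{(t)}<\infty$. Suppose that
\[
|z_t-S(t-s)z_s|_{(s)}\le Cs^\eta(a+|z_s|_{(s)})\qquad\text{for }s=T/2,T/4,\dots\text{ and }t\in[s,2s].
\]
If $T\le T_1$, then $|z_t-S(t)z_0|_{(t)}\le Ct^\eta(a+|z_0|)$ on $(0,T]$.
\end{lemma}

\begin{proof}
For $s$ and $t$ as above put $s_j=2^{-j}s$. Then
\[
z_t-S(t)z_0=z_t-S(t-s)z_s+\sum_{j\ge0}S(t-s_j)\big(z_{s_j}-S(s_{j+1})z_{s_{j+1}}\big).
\]
For $j\ge1$ we have $t-s_j\ge t/2$, and so $|S(t-s_j)x|_{(t)}\le C|x|$. The norms $|\cdot|_{(t)}$, $|\cdot|_{(s)}$ and $|\cdot|_{(s_1)}$ are comparable, which takes care of the other two terms. Thus $|z_t-S(t)z_0|_{(t)}\le Ct^\eta(a+N)$. In particular $N\le C|z_0|+CT^\eta(a+N)$, and the claim follows for small $T$.
\end{proof}

For a path $y$ in $W$ let $R^y_{st}=y_{st}-G(y_s)\omega_{st}$. Let $g\in C_b^{1+\eps}$, $0<\eps\le1$, map $W$ into the bounded operators from $V$ to a Banach space. The defect of $g(y_s)\omega_{st}+(Dg\,G)(y_s)\oo_{st}$ is
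\[
\big(g(y_u)-g(y_s)-Dg(y_s)G(y_s)\omega_{su}\big)\omega_{ut}+\big((Dg\,G)(y_u)-(Dg\,G)(y_s)\big)\oo_{ut}.
\]
Write $h=t-s$, compare $y_u$ with $y_s+G(y_s)\omega_{su}$, and use $r^\eps\le h^{\alpha\eps}+h^{\alpha(\eps-1)}r$ for $r\ge0$. This bounds the defect by
\begin{equation}\label{defect}
C\|g\|_{C_b^{1+\eps}}\big(h^\alpha|R^y_{su}|+h^{\alpha(2+\eps)}\big).
\end{equation}
If $\|R^y\|_\kappa<\infty$, then by \eqref{exponents} the sewing lemma defines $I=\int G(y)\,d\bo$ in $D_\beta$, and
\begin{equation}\label{Iest}
|I_{st}-G(y_s)\omega_{st}-(DG\,G)(y_s)\oo_{st}|_\beta\le C\big(h^{\alpha+\kappa}\|R^y\|_\kappa+h^{\alpha(2+\delta)}\big).
\end{equation}

\begin{definition}
A path $y\in C([t_0,t_1];W)$ is a \emph{solution} if, for $t_0<s<t\le t_1$, we have $\|R^y\|_{\kappa,[s,t_1]}<\infty$ and
\[
y_t=S(t-s)y_s+\int_s^tS(t-r)F(y_r)\,dr+\int_s^tS(t-r)\,dI_r,\qquad I=\int G(y)\,d\bo .
\]
\end{definition}

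Only continuity is required at the initial time, and solutions need not be adapted.

\begin{lemma}\label{lem:apriori}
Every solution on $[t_0,t_1]$ satisfies
\begin{align}
|y_t-S(t-t_0)y_{t_0}|_{(t-t_0)}&\le C(t-t_0)^\alpha(1+|y_{t_0}|),\label{ap1}\\
\|R^y\|_{\kappa,[s,t_1]}&\le C(1+|y_s|_\kappa)\qquad(s>t_0).\label{ap2}
\end{align}
Estimate \eqref{ap2} also holds for $s=t_0$ if its left side is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, $y$ is locally bounded in $D_\kappa$ on $(t_0,t_1]$. Consider an interval of length at most $T\le1$ starting at $s$, and on it put $N=\sup|y|_{(T)}+T^\kappa\|R^y\|_\kappa$. By \eqref{Iest},
\[
|I_{uv}-G(y_u)\omega_{uv}|_\beta\le CT^\alpha(1+N)\big(\tfrac{v-u}{T}\big)^\kappa,\qquad T^\alpha\|I\|_\alpha\le CT^\alpha(1+N).
\]
Lemma~\ref{lem:linear} gives $N\le C|y_s|_{(T)}+CT^\alpha(1+N)$. For $T\le T_1$ we deduce
\[
N\le C(1+|y_s|_{(T)}),\qquad |y_t-S(t-s)y_s|_{(T)}\le CT^\alpha(1+|y_s|_{(T)}).
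\]
Iterating the first bound with $T=T_1$ proves \eqref{ap2}. By the second bound, Lemma~\ref{lem:sum} applies from any initial time $t_0'>t_0$. Letting $t_0'\downarrow t_0$ gives \eqref{ap1} for small $t-t_0$, and iteration gives the rest.
\end{proof}

In particular, suppose that $J$ has length $T\le1$ and begins at least $T$ after $t_0$. Then, for $s<t$ in $J$,
\begin{equation}\label{scale}
|R^y_{st}|\le C\varrho^\kappa,\qquad|y_{st}|\le C\varrho^\alpha,\qquad\text{where }\varrho=(t-s)/T .
\end{equation}
Here and from now on, constants may also depend on a bound for the initial values in $W$.

We say that $(\bo^N,G_N)$ \emph{approximates} $(\bo,G)$ if $\bo^N\to\bo$ in $\Omega$, the $G_N$ are bounded in $C_b^\gamma$, and $G_N(x)\to G(x)$ and $DG_N(x)x'\to DG(x)x'$ for all $x,x'\in W$.

\begin{lemma}\label{lem:closed}
If $(\bo^N,G_N)$ approximates $(\bo,G)$, then a pointwise limit of solutions $y^N$ for $(\bo^N,G_N)$ is a solution for $(\bo,G)$.
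\end{lemma}

\begin{proof}
The bounds of Lemma~\ref{lem:apriori} are uniform in $N$. So the limit $y$ is continuous, and $\|R^y\|_{\kappa,[s,t_1]}<\infty$ for $s>t_0$. By \eqref{Iest}, the Riemann sums approximate $I^N_{st}$ uniformly in $N$, and each fixed Riemann sum converges as $N\to\infty$. Hence $I^N_{st}\to I_{st}$ boundedly in $D_\beta$. Dominated convergence gives the equation.
\end{proof}

We turn to the difference $z=y-\bar y$ of two solutions. For $\bx=(x,\bar x)\in W^2$ and $v\in V$ set
\[
\bG(\bx)=(G(x),G(\bar x)),\qquad f(\bx)v=\int_0^1DG(\lambda x+(1-\lambda)\bar x)(\cdot)\,v\,d\lambda\in\cL(W,D_\beta).
\]
Then $f\in C_b^{\gamma-1}$ and
\begin{equation}\label{fid}
(G(x)-G(\bar x))v=(f(\bx)v)(x-\bar x).
\end{equation}
For the rest of this section, assume that $G\in C_b^{\gamma'}$ for some $\gamma'\in(1/\alpha,3]$. Write $\by=(y,\bar y)$ and $f_s=f(\by_s)$. By \eqref{defect}, applied on $W^2$, the operator-valued integral $X=\int f(\by)\,d\bo$ exists. Put
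\[
\widetilde X_{st}=X_{st}-f_s\omega_{st}.
\]
Fix $\nu\in(1-\alpha,\kappa]$ and $\eta\in(0,\alpha)$. We call the pair $\by$ \emph{regular} on an interval $J$ of length $T$ if
\begin{equation}\label{regular}
\|\widetilde X_{st}\|_{\cL(W,D_{\beta'})}\le T^\eta\varrho^\nu\qquad\text{for }s<t\text{ in }J .
\end{equation}
In the situation of \eqref{scale}, the sewing lemma bounds the left side by $C'T^\alpha\varrho^\nu$. Hence
\begin{equation}\label{base}
\text{\eqref{regular} holds whenever \eqref{scale} holds for $y$ and $\bar y$, and }T\le1/C' .
\end{equation}
The constants in the next lemma do not involve the $C_b^{\gamma'}$-norm.

\begin{lemma}\label{lem:diff}
Let $y,\bar y$ be solutions on $[t_0,t_0+T_0]$ with $T_0\le T_1$. Suppose that $\by$ is regular on $[t_0+T,t_0+2T]$ for $T=T_0/2,T_0/4,\dots$. Then
\[
|z_t-S(t-t_0)z_{t_0}|\le CT_0^\eta|z_{t_0}|\qquad\text{for }t\in[t_0,t_0+T_0].
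\]
\end{lemma}

\begin{proof}
Let $t_0=0$ and work on $J=[T,2T]$. Put $R_{st}=z_{st}-(f_s\omega_{st})z_s$, which equals $R^y_{st}-R^{\bar y}_{st}$. Let $N=\sup_J|z|+T^\nu\|R\|_{\nu,J}$, which is finite. Define $f_s^2(v\otimes v')=(f_sv')(f_sv)$.

Differentiate \eqref{fid} in the direction $\bG(\bx)$. This shows that the difference $K$ of the two rough integrals satisfies
\[
K_{st}=(X_{st}+f_s^2\oo_{st})z_s+o(t-s)
\]
uniformly on $J$. So $K$ is obtained by sewing the first expression on the right. The defect of that expression is
\[
\widetilde X_{ut}z_{su}+(f_u\omega_{ut})R_{su}+(f_{su}\omega_{ut})(f_s\omega_{su})z_s+\big[(f_u^2\oo_{ut})z_u-(f_s^2\oo_{ut})z_s\big].
\]
We have $|z_{su}|\le CN\varrho^\alpha$ and, by \eqref{scale}, $|f_{su}|\le C\varrho^{\alpha\delta}$. Thus the defect is at most $CT^\eta N(\varrho^{\alpha+\nu}+\varrho^{\alpha(2+\delta)})$ in $D_{\beta'}$. Both exponents exceed $1$, so
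\[
|K_{st}-(f_s\omega_{st})z_s|_{\beta'}\le CT^\eta N\varrho^\nu,\qquad|K_{st}|_{\beta'}\le CT^\eta N\varrho^\alpha .
\]
Lemma~\ref{lem:linear} and (F) give $N\le C|z_T|_{(T)}+CT^\eta N$, so that $N\le C|z_T|_{(T)}$. They then give $|z_t-S(t-T)z_T|_{(T)}\le CT^\eta|z_T|_{(T)}$ on $J$. Now apply Lemma~\ref{lem:sum} with $a=0$. Its finiteness assumption holds by \eqref{ap1}.
\end{proof}

\begin{theorem}\label{thm:det}
Let $G\in C_b^{\gamma'}$ with $\gamma'\in(1/\alpha,3]$. For all $\bo\in\Omega$, $s\in\R$ and $\xi\in W$ there is a unique solution $t\mapsto\phi_{st}(\xi)$ on $[s,\infty)$ starting from $\xi$. It is a Borel function of $(\bo,\xi)$. It is Lipschitz in $\xi$, uniformly for $\xi$, $t-s$ and $\|\bo\|_{[s,t]}$ in bounded sets. If $\xi\in D_\kappa$, then \eqref{ap2} holds from the initial time.
\end{theorem}

\begin{proof}
Uniqueness and the Lipschitz bound follow from \eqref{base}, Lemma~\ref{lem:diff} and \eqref{ap1}.

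For existence, let $s=0$ and first let $\xi\in D_\kappa$. For $\lambda\in(1-\alpha,\kappa]$ and pairs of paths on $[0,T]$ put
\[
[y,y']_\lambda=\|y\|_\infty+T^\alpha\|y'\|_\infty+T^\lambda\|y'\|_{\lambda-\alpha}+T^\lambda\sup_{u<v}\frac{|y_{uv}-y_u'\omega_{uv}|}{(v-u)^\lambda}.
\]
These norms are submultiplicative up to a constant when pairs are multiplied by the Leibniz rule. The sewing lemma, applied to $g_u\omega_{uv}+g_u'\oo_{uv}$, and Lemma~\ref{lem:linear} give
\begin{equation}\label{gain}
\Big[\cS\!\int g\,d\bo,\ g\Big]_\lambda\le CT^\alpha[g,g']_\lambda
\end{equation}
for $g$ with values in $\cL(V,D_\beta)$. Let $\lambda_0=\min\{\kappa,\alpha(\gamma'-1)\}>1-\alpha$. The closed $[\cdot]_\kappa$-ball $\mathcal B$ of radius one about $(S(\cdot)\xi,0)$ is complete for $[\cdot]_{\lambda_0}$. On it, consider the map
\[
(y,y')\mapsto\Big(S(\cdot)\xi+\int_0^\cdot S(\cdot-r)F(y_r)\,dr+\cS\!\int G(y)\,d\bo,\ G(y)\Big),
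\]
where the integral is formed with the pair $(G(y),DG(y)y')$.

By Taylor's formula this last pair is bounded in $[\cdot]_\kappa$ on $\mathcal B$. Likewise $(f(\by),Df(\by)\by')$ is bounded in $[\cdot]_{\lambda_0}$ on $\mathcal B^2$. By \eqref{gain} and \eqref{fid}, the map preserves $\mathcal B$ and is a $[\cdot]_{\lambda_0}$-contraction once $T$ is small in terms of $|\xi|_\kappa$. Its fixed point is a solution with $\|R^y\|_{\kappa,[0,T]}<\infty$. It extends to all times by \eqref{ap1}.

General $\xi\in W$ are reached by density, the Lipschitz bound and Lemma~\ref{lem:closed}. The same lemma shows that the map $(\bo,\xi)\mapsto y\in C([0,t_1];W)$ has a closed graph. A map between standard Borel spaces whose graph is Borel is itself Borel \cite[Theorem~14.12]{Kechris}.
\end{proof}

\section{Sewing uniformly in the initial datum}\label{sec:sewing}

In this section we assume (A$_d$) and $\gamma_c<\gamma<1/H$. By \eqref{gammac} we may choose the exponents so that, in addition to \eqref{exponents},
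\begin{equation}\label{exponents2}
\alpha+\kappa\delta>1,\qquad\alpha\gamma>\frac d{d+2}.
\end{equation}
Since $\alpha\gamma\ge\alpha(1+\delta)>1-\alpha$, we can fix $\rho$ with $\max\{1-\alpha,\frac d{d+2}\}<\rho<\alpha\gamma$. In \eqref{regular} we take
\[
\nu=\min\{\rho,\kappa,\alpha(1+\delta)\},\qquad2\eta=\min\{\alpha,\ \rho-\tfrac d2(1-\rho)\}>0 .
\]
We also assume that $G\in C_b^3$, so that Theorem~\ref{thm:det} provides an adapted flow $\phi$. The aim is a Lipschitz bound which depends only on the $C_b^\gamma$-norm of $G$.

\begin{proposition}\label{prop:key}
For every integer $K\ge1$ there are $C$ and $T_1$ with the following property. Let $T_0\le T_1$ be a power of two. Outside an event of probability at most $CT_0$, the bound $\|\bo\|_{[0,K]}\le K$ implies
\[
|\phi_{st}(\xi)-\phi_{st}(\bar\xi)|\le Ce^{C/T_0}|\xi-\bar\xi|\qquad\text{for all }0\le s\le t\le K,\ |\xi|,|\bar\xi|<K .
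\]
\end{proposition}

A dyadic interval is a subinterval of $[0,K]$ of the form $[i2^{-n},(i+1)2^{-n}]$ with $n\ge1$. Let $\cU$ be the countable family of solutions which start at a dyadic time in $[0,K]$ from a fixed countable dense subset of $\{|\xi|<K\}$. For a dyadic interval $J=[t_0,t_0+T]$, let $\cU_J$ consist of those which start no later than $t_0-T$. We call $J$ \emph{regular} if every pair from $\cU_J$ is regular on $J$.

Suppose that $\|\bo\|_{[0,K]}\le K$. Then all members of $\cU$ are bounded by $C$, and those of $\cU_J$ satisfy \eqref{scale} on $J$. Suppose further that $T\le T_1$ and that all dyadic intervals shorter than $J$ are regular. Lemma~\ref{lem:diff} then gives
\begin{equation}\label{squeeze}
|z_t-S(t-t_0)z_{t_0}|\le CT^\eta|z_{t_0}|\le\tfrac14|z_{t_0}|\qquad(t\in J)
\end{equation}
for the difference $z$ of any two members of $\cU$ which are defined on $J$.

\begin{lemma}\label{lem:entropy}
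Under these assumptions, for $m\ge1$ every $2^{-m}$-separated subset of $\{y_{t_0}:y\in\cU_J\}$ has at most $\exp(CT^{-d/2}m^{2+d/2})$ elements.
\end{lemma}

\begin{proof}
Let $N\le Cm$ be a power of two such that $2^{-N}|z_t|\le2^{-m-2}$ for all differences $z$ of members of $\cU$. Divide $[t_0-T,t_0]$ into $N$ equal parts by points $r_0<\dots<r_N$. Since $S(t)=AS(t)A^{-1}$, condition (A$_d$) provides an orthogonal projection $P$ of rank at most $C(N/T)^{d/2}$ with $\|S(T/N)(\mathrm{Id}-P)\|\le\frac14$. Applying \eqref{squeeze} to the $N$ parts gives
\[
|z_{r_{i+1}}|\le\tfrac12|z_{r_i}|+C|Pz_{r_i}| .
\]
Thus $|z_{t_0}|<2^{-m}$ as soon as $|Pz_{r_i}|\le c2^{-m}$ for all $i<N$, where $c>0$ is a small constant. The vectors $(Py_{r_i})_{i<N}$ range over a product of $N$ balls of radius $C$ in $PW$. At most $(C2^m)^{N\operatorname{rank}P}$ of them can be separated at this resolution.
\end{proof}

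Next we build an approximation of $X$. Let $Q=[s,t]$ be dyadic, with length $h$, midpoint $u$ and halves $Q_-$, $Q_+$. Put
\[
\zeta_Q=1+h^{\alpha-H}\|\bo\|_Q+h^{-H}\int_s^t|Z_{s,r}|\,dr,\qquad
Y_Q=\sum_{Q'\in\{Q,Q_-,Q_+\}}\big(\zeta_{Q'}^3+\E_{\min Q'}\zeta_{Q'}^3\big).
\]
By scaling, each moment of $Y_Q$ is bounded uniformly in $Q$. The event $E_Q=\{Y_Q\le h^{\alpha-H}\}$ belongs to $\cF_t$. On it, $\|\bo\|_Q\le1$ and $\int_u^t|Z_{u,r}|\,dr\le h^\alpha$.

For $\bx\in W^2$ and $j\in\{0,1\}$ define
\begin{align*}
\sT^j_Q(\bx)&=f(\bx)\omega_{st}+j\,(Df\,\bG)(\bx)\oo_{st},\\
\Xi^j_Q(\bx)&=\sT^j_Q(\bx)-\E_s\sT_Q^j(\bx)+\int_s^t\E_s\big[f(\bx+\bG(\bx)\omega_{sr})Z_{s,r}\big]\,dr .
\end{align*}
By \eqref{Z2}, $\Xi^j_Q-\sT^j_Q$ equals the last integral with $f$ replaced by $f$ minus its Taylor polynomial of degree $j$ at $\bx$.

If $\gamma>2$, we set $\sT_Q=\sT_Q^1$ and $\Xi_Q=\Xi_Q^1$. If $\gamma<2$, note that $\Xi^1_Q-\Xi^0_Q$ and its Lipschitz constant in $\bx$ are at most $C'Y_Qh^{2H}$. This is at most $Y_Qh^{H\gamma}$ once $h$ is below some $h_*>0$. In this case we set $\sT_Q=\sT^0_Q$, and we take $\Xi_Q=\Xi^0_Q$ for $h>h_*$ and $\Xi_Q=\Xi^1_Q$ for $h\le h_*$. In both cases
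\begin{equation}\label{germ}
\begin{gathered}
|\Xi_Q(\bx)|\le CY_Q,\qquad|\Xi_Q(\bx)-\sT_Q(\bx)|\le CY_Qh^{H\gamma},\\
|\Xi_Q(\bx)-\Xi_Q(\bx')|\le CY_Qh^H|\bx-\bx'|^{\gamma-\lfloor\gamma\rfloor},
\end{gathered}
\end{equation}
and the same right sides bound the corresponding quantities for $Q_\pm$. For all sufficiently small $h$ we also have
\begin{equation}\label{consistent}
|\Xi_Q(\bx)-\sT_Q^1(\bx)|\le C'Y_Qh^{3H}.
\end{equation}
These bounds hold in $\cL(W,D_\beta)$. For a pair of paths $\by$ put
\[
\Delta_Q(\by)=\Xi_{Q_-}(\by_s)+\Xi_{Q_+}(\by_u)-\Xi_Q(\by_s).
\]

\begin{lemma}\label{lem:germ}
Let $Q\subseteq J=[t_0,t_0+T]$ be dyadic, and let $\bv$ be a pair from $\cU_J$ chosen in an $\cF_{t_0}$-measurable way. Put $c_h=h^\alpha(h/T)^{\kappa\delta}$. On the event $B_s=\{\|\bo\|_{[0,s]}\le K\}\in\cF_s$,
\[
|\Delta_Q(\bv)|\mathbf 1_{E_Q}\le C(h^{\alpha\gamma}+c_h),\qquad
\big|\E_s[\Delta_Q(\bv)\mathbf 1_{E_Q}]\big|\le Cc_h+C\,\E_s[Y_Q\mathbf 1_{E_Q^c}] .
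\]
\end{lemma}

\begin{proof}
On $B_s\cap E_Q$ we have $\|\bo\|_{[0,t]}\le C$. So \eqref{scale} gives $|R^{\bv}_{su}|\le C(h/T)^\kappa$, where $R^{\bv}_{su}=\bv_{su}-\bG(\bv_s)\omega_{su}$. By \eqref{germ}, replacing $\Xi$ by $\sT$ changes $\Delta_Q$ by at most $Ch^{\alpha\gamma}$. The defect of $\sT$ is at most $C(h^{\alpha\gamma}+c_h)$. For $\gamma>2$ this is \eqref{defect}. For $\gamma<2$ the defect is $(f(\bv_u)-f(\bv_s))\omega_{ut}$, and $f$ is $\delta$-H\"older. This proves the first bound.

For the second, observe that the terms $\sT^j-\E\sT^j$ vanish under $\E_s$, and that the integrals over $Q_-$ cancel. Using \eqref{Z1} on $Q_+$ we find
\[
\E_s\Delta_Q(\bv)=\E_s\int_u^t\Big(f\big(\bv_u+\bG(\bv_u)\omega_{ur}\big)-f\big(\bv_s+\bG(\bv_s)\omega_{sr}\big)\Big)Z_{u,r}\,dr .
\]
The two arguments of $f$ differ by $R^{\bv}_{su}+(\bG(\bv_u)-\bG(\bv_s))\omega_{ur}$. On $B_s\cap E_Q$ this is at most $C(h/T)^\kappa$, because $\kappa<2\alpha$. There the integral is at most $Cc_h$. On $E_Q^c$ both the integral and $\Delta_Q(\bv)$ are at most $CY_Q$.
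\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: finitely many adapted solutions.} Let $L=2/(\gamma-\lfloor\gamma\rfloor)$. Consider a dyadic interval $J=[t_0,t_0+T]$ with $T\le T_0$ and $\cU_J\ne\emptyset$, and a length $h=2^{-n}\le T$. Put $x_{J,n}=C_1T^{-d/2}n^{2+d/2}$, where $C_1\ge1$ is so large that $\exp(x_{J,n})$ exceeds the bound of Lemma~\ref{lem:entropy} for $m=Ln$.

Run through $\cU_J$ in a fixed order. Keep a solution if its value at $t_0$ is more than $h^L$ away from the values of those already kept. Stop if $\lceil\exp(x_{J,n})\rceil$ solutions have been kept; otherwise fill the list up to this length with copies of the first. The resulting list $\cU_{J,n}$ is chosen in an $\cF_{t_0}$-measurable way, so its members are adapted on $J$.

\emph{Step 2: the exceptional event.} For $0<\eps<1$ and $t>0$, \eqref{sg} gives
\[
s_n((-A)^{-\eps})\le\|(\mathrm{Id}-S(t))(-A)^{-\eps}\|+\|(-A)^{1-\eps}S(t)\|\,s_n(A^{-1})\le C(t^\eps+t^{\eps-1}n^{-2/d}).
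\]
Take $t=n^{-2/d}$ and $\eps=\beta-\beta'$. It follows that $\cL(W,D_\beta)$ embeds continuously into $\mathfrak S_q(W,D_{\beta'})$ for some finite $q\ge2$.

For a pair $\bv$ from $\cU_{J,n}$ and a dyadic interval $Q'=[s,t]\subseteq J$ of length $h$, let
\[
M_{Q'}(\bv)=\mathbf 1_{B_s}\big(\Delta_{Q'}(\bv)\mathbf 1_{E_{Q'}}-\E_s[\Delta_{Q'}(\bv)\mathbf 1_{E_{Q'}}]\big).
\]
These are martingale differences, bounded by $C(h^{\alpha\gamma}+c_h)$ according to Lemma~\ref{lem:germ}. Let $Q\subseteq J$ be dyadic with $|Q|=Nh$. By \eqref{pinelis} and the triangle inequality,
\begin{equation}\label{mart}
\Big\|\sum_{Q'\subseteq Q,\ |Q'|=h}M_{Q'}(\bv)\Big\|_{\cL(W,D_{\beta'})}\le C(h^{\alpha\gamma}+c_h)\min\big\{N,\sqrt{Nx_{J,n}}\big\}
\end{equation}
outside an event of probability $2\exp(-5x_{J,n})$. For a given $n$ there are at most $C4^n$ choices of $(J,Q)$. For each of them there are at most $4\exp(2x_{J,n})$ choices of $\bv$. Since $x_{J,n}\ge n$, all the bounds \eqref{mart} hold outside an event of probability $CT_0$.

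By Markov's inequality, for each dyadic $Q=[s,t]$ the two conditions
\begin{equation}\label{good}
E_Q\text{ occurs},\qquad\E_s[Y_Q\mathbf 1_{E_Q^c}]\le|Q|^2
\end{equation}
fail with probability at most $C|Q|^2$. So they hold for all $Q$ with $|Q|\le T_0$, outside another event of probability $CT_0$. From now on we fix a sample point outside both events with $\|\bo\|_{[0,K]}\le K$.

\emph{Step 3: induction on the scale.} We claim that every dyadic $J$ of length $T\le T_0$ is regular. By \eqref{base} this holds for all sufficiently small $T$. So we may assume that all dyadic intervals shorter than $J$ are regular.

Let $\by$ be a pair from $\cU_J$ and let $Q=[s,t]\subseteq J$ be dyadic. By \eqref{consistent} and \eqref{good}, the dyadic Riemann sums of $\Xi$ converge to $X$. Therefore
\begin{equation}\label{telescope}
X_{st}=\Xi_Q(\by_s)+\sum_{h=2^{-n}\le|Q|}\ \sum_{Q'\subseteq Q,\ |Q'|=h}\Delta_{Q'}(\by).
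\end{equation}
Fix $h=2^{-n}$. By Lemma~\ref{lem:entropy} the selection in Step~1 was not stopped. Hence some pair $\bv$ from $\cU_{J,n}$ is within $Ch^L$ of $\by$ at time $t_0$, and by \eqref{squeeze} on all of $J$. By \eqref{germ}, $|\Delta_{Q'}(\by)-\Delta_{Q'}(\bv)|\le Ch^2$. Since $h^2\le c_h$, Lemma~\ref{lem:germ} and \eqref{good} give
\[
|\Delta_{Q'}(\by)-M_{Q'}(\bv)|\le Cc_h .
\]
As $\frac12<\rho<1$, we have $\min\{N,\sqrt{Nx}\}\le N^\rho x^{1-\rho}$. By \eqref{mart}, the inner sum in \eqref{telescope} is thus at most
\[
C|Q|^\rho\,T^{-\frac d2(1-\rho)}\,h^{\alpha\gamma-\rho}\,n^{2+d/2}+CT^\alpha\,\frac{|Q|}{T}\Big(\frac hT\Big)^{\alpha+\kappa\delta-1}.
\]
Both terms are summable in $n$, by the choice of $\rho$ and by \eqref{exponents2}. Moreover $|\Xi_Q(\by_s)-f_s\omega_{st}|\le C|Q|^{\alpha(1+\delta)}$. With our choice of $\nu$ and $\eta$ we arrive at
\[
\|\widetilde X_{st}\|_{\cL(W,D_{\beta'})}\le CT^{2\eta}\varrho^\nu,\qquad\varrho=(t-s)/T .
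\]
An arbitrary $[s,t]\subseteq J$ is, up to its endpoints, a union of nonoverlapping dyadic intervals $[s_i,t_i]$ with at most two of each length. We have
\[
\widetilde X_{st}=\sum_i\widetilde X_{s_it_i}+\sum_i(f_{s_i}-f_s)\omega_{s_it_i},
\]
and the last sum is at most $CT^\alpha\varrho^{\alpha(1+\delta)}$ by \eqref{scale}. So the bound extends to all $s<t$ in $J$. For $T_1$ small we have $CT^{2\eta}\le T^\eta$, and $J$ is regular.

\emph{Step 4: conclusion.} Now \eqref{squeeze} holds on every dyadic $J$ with $|J|\le T_0$. In the equivalent norm $\sup_{t\ge0}|S(t)x|$ the semigroup is contractive. In that norm, $z$ grows on $J$ by a factor of at most $1+C|J|^\eta$. For dyadic $s$, the interval $[s,K]$ is a union of dyadic intervals of distinct lengths less than $T_0$ and of at most $K/T_0$ dyadic intervals of length $T_0$. The product of the factors is at most $Ce^{C/T_0}$.

This proves the estimate for dyadic $s$ and a dense set of initial data. By Theorem~\ref{thm:det} it holds for all initial data in the ball. For general $s$, write $\phi_{st}=\phi_{s't}\circ\phi_{ss'}$ and let the dyadic time $s'$ decrease to $s$.
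\end{proof}

\section{Global solutions below the rough path threshold}\label{sec:global}

We now drop the assumption $G\in C_b^3$. The first step is to show that uniformly Lipschitz approximating flows converge to every solution.

\begin{lemma}\label{lem:converge}
Let $(\bo^N,G_N)$ approximate $(\bo,G)$, where $G_N\in C_b^3$, and let $\phi^N$ be the corresponding flows. Let $y$ be a solution for $(\bo,G)$ on $[t_0,t_1]$. Choose $K$ larger than all $|\phi^N_{st}(y_s)|$, as is possible by \eqref{ap1}. Suppose that the maps $\phi^N_{st}$, $t_0\le s\le t\le t_1$, have a common Lipschitz constant $\Lambda$ on $\{|\xi|<K\}$. Then $\phi^N_{t_0t}(y_{t_0})\to y_t$.
\end{lemma}

\begin{proof}
Fix $t_0<s<t$ and divide $[s,t]$ into intervals $[u,v]$ of equal length $h$. By the flow property,
\[
|y_t-\phi_{st}^N(y_s)|\le\Lambda\sum_{[u,v]}|y_v-\phi^N_{uv}(y_u)| .
\]
On $[u,v]$ the paths $y$ and $\phi^N_{u\,\cdot}(y_u)$ start at the same point. By \eqref{ap2} their remainders are bounded by a constant $C_s$ which does not depend on $N$, $u$ or $h$. So by \eqref{Iest} their rough integrals differ by at most $C_sh^{1+\eps}+o(1)$ as $N\to\infty$, uniformly on $[u,v]$, for some $\eps>0$. By \eqref{Ssup} and Gronwall's inequality, the same bound holds for the paths.

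Letting $N\to\infty$ and then $h\to0$, we obtain $\phi^N_{st}(y_s)\to y_t$. Finally, \eqref{ap1} gives $|\phi^N_{t_0s}(y_{t_0})-y_s|\le C(s-t_0)^\alpha$, so we may let $s\downarrow t_0$.
\end{proof}

\begin{remark}
Let $G\in C_b^3$, and take $G_N=G$ and smooth $\bo^N$. The lemma shows that our solution is the limit of the classical mild solutions. The solution of \cite{HN} is the same limit, see \cite[Section~6]{HN}, so the two agree.
\end{remark}

The shift on $\Omega$ is given by $(\theta_\tau\bo)_{st}=\bo_{s+\tau,t+\tau}$. From now on $\PP$ denotes the law of the noise on $\Omega$.

\begin{theorem}\label{thm:global}
Assume \textup{(A$_d$)} and $\gamma_c<\gamma<1/H$. There is a shift-invariant Borel set $\Omega'\subseteq\Omega$ of full measure with the following property. For all $\bo\in\Omega'$, $s\in\R$ and $\xi\in W$, there is a solution on $[s,\infty)$ starting from $\xi$, and it is unique on every interval $[s,t]$. It is Lipschitz in $\xi$ on bounded sets, locally uniformly in time.
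\end{theorem}

\begin{proof}
Let $P_N$ be orthogonal projections of finite rank which converge strongly to the identity. Let $p_N$ be a smooth probability density on $P_NW$ supported in the ball of radius $1/N$, and put
\[
G_N(x)=\int G(P_Nx+w)\,p_N(w)\,dw .
\]
Then $G_N\in C_b^3$ and $\|G_N\|_{C_b^\gamma}\le\|G\|_{C_b^\gamma}$, and $(\bo,G_N)$ approximates $(\bo,G)$. Let $\phi^N$ be the corresponding flows.

By Lemma~\ref{lem:apriori}, the paths $\phi^N_{s\,\cdot}(\xi)$ are equicontinuous and bounded in $D_\kappa$ on compact subsets of $(s,\infty)$. The embedding $D_\kappa\subset W$ is compact. So a subsequence converges pointwise, and its limit is a global solution by Lemma~\ref{lem:closed}. This holds for every $\bo\in\Omega$.

Let $\Lambda_N(K)$ be the supremum, over $-K\le s\le t\le K$, of the Lipschitz constants of $\phi^N_{st}$ on $\{|\xi|<K\}$. As in Step~4 above, this is a supremum over a countable set, so it is a Borel function of $\bo$. Define
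\[
\Omega'=\big\{\bo:\ \liminf_{N\to\infty}\Lambda_N(K)<\infty\ \text{ for all integers }K\ge1\big\}.
\]
This set is Borel and shift-invariant. The constants in Proposition~\ref{prop:key} are the same for all $G_N$. Together with stationarity, this shows that $(\Lambda_N(K))_N$ is bounded in probability. Fatou's lemma gives $\PP(\Omega')=1$.

Let $\bo\in\Omega'$, and let $y,\bar y$ be solutions on $[s,t]$ with initial values in a given bounded set. Choose $K$ large, and a subsequence along which $\Lambda_N(K)\le\Lambda<\infty$. Lemma~\ref{lem:converge} applies to both solutions and yields $|y_t-\bar y_t|\le\Lambda|y_s-\bar y_s|$.
\end{proof}

\section{Random dynamical systems}\label{sec:rds}

The shifts form a measurable group of $\PP$-preserving maps of $\Omega$, that is, a metric dynamical system; compare \cite{BRS}. The same is true on any invariant Borel set $\Omega'$ of full measure.

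\begin{definition}
A \emph{continuous random dynamical system} on $W$ over $\Omega'$ is a measurable map $\varphi\colon\R_+\times\Omega'\times W\to W$ which is continuous in $(t,\xi)$ and satisfies
\[
\varphi(0,\bo,\xi)=\xi,\qquad\varphi(t+\tau,\bo,\xi)=\varphi\big(t,\theta_\tau\bo,\varphi(\tau,\bo,\xi)\big)
\]
for all $t,\tau\ge0$, $\bo\in\Omega'$ and $\xi\in W$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $H\in(1/3,1/2]$ and assume \textup{(F)} and \textup{(G)}. Suppose that
\begin{itemize}
\item[\textup{(i)}] $\gamma>1/H$, or
\item[\textup{(ii)}] \textup{(A$_d$)} holds and $\gamma>\max\big\{\frac{1+\beta}{H+\beta},\frac d{(d+2)H}\big\}$.
\end{itemize}
Then there is a shift-invariant Borel set $\Omega'$ of full measure on which \eqref{eq} has a unique global solution $y$ for every $\xi\in W$. The map $\varphi(t,\bo,\xi)=y_t$ is a continuous random dynamical system, and it is Lipschitz in $\xi$ on bounded sets.
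\end{theorem}

\begin{proof}
In case (i), choose $\alpha>1/\gamma$ and apply Theorem~\ref{thm:det} with $\Omega'=\Omega$. In case (ii), lower $\gamma$ if necessary and apply Theorem~\ref{thm:global}. In both cases the Lipschitz bound is locally uniform in time, which gives continuity in $(t,\xi)$.

If $y$ is a solution for $\bo$, then $y_{\tau+\cdot}$ is a solution for $\theta_\tau\bo$. The cocycle property therefore follows from uniqueness. By Lemma~\ref{lem:closed}, the map $(\bo,\xi)\mapsto y$ has a closed graph in $\Omega'\times W\times C(\R_+;W)$. So it is Borel, and $\varphi$ is measurable.
\end{proof}

We finish by showing that neither threshold can be lowered.

\begin{theorem}\label{thm:sharp}
Let $H\in(1/3,1/2]$ and $1-2H<\beta\le H$. Let $\omega$ be a standard fractional Brownian motion in $\R^4$. Let $W=\ell^2$, and let $-A$ be diagonal with eigenvalues $\mu_n$. Suppose that
\begin{itemize}
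\item[\textup{(i)}] $\mu_n=1$ for all $n$, and $\gamma<1/H$, or
\item[\textup{(ii)}] $C^{-1}n^{2/d}\le\mu_n\le Cn^{2/d}$, and $\gamma<\gamma_c$.
\end{itemize}
Then there are $F$ and $G\in C_b^\gamma$ satisfying \textup{(F)} and \textup{(G)} such that, almost surely, some $\xi\in W$ is the initial value of two different solutions. Moreover, no choice of solutions is continuous in the initial value at $\xi$. If $\gamma<\frac{1+\beta}{H+\beta}$ in \textup{(ii)}, one can take $\xi=0$.
\end{theorem}

\begin{proof}
We construct a coefficient which lies in $C_b^{\gamma''}$ for all $\gamma''<\gamma$. This is enough, since $\gamma$ may be increased towards its threshold. By \eqref{order} we may in particular assume that $\gamma>(1-H)/H$.

\emph{A common mechanism.} Write $\omega=(B,b)\in\R^3\times\R$. Denote the first five coordinates of $W$ by $x,\vartheta\in\R$ and $u\in\R^3$, and the remaining ones by $w$. Let $F$ be the affine map which cancels $A$ on the first five coordinates and adds $1$ to the $\vartheta$-coordinate. We choose $G$ so that
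\[
d\vartheta=dt,\qquad du=dB,\qquad dx=\sum_{k\ge3}\eps_k^\gamma\,v(x/\eps_k)\,g_k(\vartheta,u,w)\,db ,
\]
and so that the $w$-component of $G$ is constant. Here $v\in C_c^\infty(-2,2)$ and $v(x)=x$ on $[-1,1]$. The numbers $\eps_k$ will decay exponentially, with $\eps_k/\eps_{k+1}$ bounded.

The functions $g_k$ will be smooth with $|D^jg_k|\le C\eps_k^{-j}$ for $0\le j\le3$. The $k$-th term then has $C_b^{\gamma''}$-norm at most $C\eps_k^{\gamma-\gamma''}$, so $G$ has the stated smoothness. Each $g_k$ will contain a factor $\psi_k(\vartheta)$. This is a fixed bump function with values in $[0,1]$, rescaled so that it is supported inside $J_k=[t_{k+1},t_k]$ and equals $1$ on the middle third. Here $t_k\downarrow0$.

Let $x$, $\vartheta$ and $u$ vanish initially. Then $\vartheta_t=t$ and $u=B$, the path $w$ does not depend on $x$, and $x\equiv0$ gives one solution. We claim that there is another if
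\begin{equation}\label{ak}
a_k:=\eps_k^{\gamma-1}\int_{J_k}g_k(t,B_t,w_t)\,db_t\longrightarrow\infty .
\end{equation}
By the chain rule for geometric rough paths, on $J_k$ the quantity $x/\eps_k$ follows the flow of $v$, with time parameter $\eps_k^{\gamma-1}\int g_k\,db$. Take $k_1$ large, prescribe $x_{t_{k_1}}=\eps_{k_1}$, and solve backwards in time. By induction, $x_{t_{k+1}}=e^{-a_k}x_{t_k}\in(0,\eps_{k+1}]$ and $0<x\le2\eps_k$ on $J_k$. So $x_t\to0$ as $t\downarrow0$, and we have found a second solution.

Solutions of the scalar equation cannot cross at positive times. Thus $x_{t_{k_1}}\ge\eps_{k_1}$ whenever $x_0>0$, and $x_{t_{k_1}}\le0$ whenever $x_0<0$. This excludes continuous dependence. It remains to achieve \eqref{ak}.

\emph{First case: \textup{(ii)} with $\gamma<\frac{1+\beta}{H+\beta}$.} Let $w_k$ be the coordinate with index $2^k$, and let $m_k$ be its eigenvalue. Put
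\[
dw_k=-m_kw_k\,dt+k^{-1}m_k^{-\beta}\,db,\qquad w_k(0)=0 .
\]
The other coordinates of $w$ remain zero. The noise coefficient of $w$ belongs to $D_\beta$. Take $t_k=1/k$, $\eps_k=k^{-1}m_k^{-\beta-H}$ and $g_k=\psi_k(\vartheta)\,p(w_k/\eps_k)$, where $p(r)=r/(1+r^2)^2$.

The process $U=w_k/\eps_k$ solves $dU=-m_kU\,dt+m_k^H\,db$. Since $p$ has a bounded primitive, partial integration gives
\[
\int_{J_k}g_k\,db=m_k^{1-H}\int_{J_k}\psi_k(t)\,U_t\,p(U_t)\,dt+O(m_k^{-H}).
\]
The integrand on the right is nonnegative. By scaling, $U_t$ is centred Gaussian, with a variance that converges to a positive limit as $m_kt\to\infty$. Hence $\PP(U_tp(U_t)<k^{-4})\le Ck^{-2}$ for $t\in J_k$.

By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $k$ we have $U_tp(U_t)\ge k^{-4}$ on half of the middle third of $J_k$. Consequently
\[
a_k\ge ck^{-C}m_k^{1-H-(\gamma-1)(H+\beta)}\longrightarrow\infty .
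\]

\emph{Second case: $\mu_n\le Cn^{2/d}$, $d\ge4$ and $\gamma<\frac d{(d+2)H}$.} This covers (i), by taking $d$ large. It also covers the rest of (ii), since $\frac d{(d+2)H}<\frac{1+H}{2H}$ for $d\le4$. As in Davie's examples \cite{Davie}, we adapt an oscillating coefficient to the path of the noise. Here the adaptation is made by the initial datum.

Take $t_k=2^{-k}$. Omitting the index $k$, put
\[
T=|J_k|,\qquad\tau=T^{1+d/2},\qquad\eps=\tau^H\le T,\qquad q=\lceil T^{-d/6}\rceil .
\]
Let $(\chi_i)_{i\in(\Z/q\Z)^3}$ be the partition of unity on $\R^3$ obtained by periodising a fixed smooth one, with $\chi_i$ supported in $i+(-1,1)^3+q\Z^3$. Split $w$ into consecutive blocks $w_k$ of dimension $q^3$, and let no noise act on $w$. The eigenvalues of the $k$-th block are at most $C/T$.

By a volume comparison, the unit ball of this block contains $\frac12$-separated points $e_\sigma$ indexed by the sign vectors $\sigma=(\sigma_i)$. Let $\psi$ be smooth, supported in $(-\frac1{16},\frac1{16})$, with $\psi(0)=1$. Put
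\[
g_k=\psi_k(\vartheta)\sum_\sigma\psi\big(|kS(-\vartheta)w_k-e_\sigma|^2\big)\sum_i\sigma_i\chi_i(u/\eps).
\]
Here $S(-\vartheta)$ is the inverse of $S(\vartheta)$ on the block, and it is bounded by $C$ for $\vartheta\in J_k$. The terms of the sum over $\sigma$ have disjoint supports. Each derivative costs at most a factor $C\max\{k,1/T,1/\eps\}\le C/\eps$, as required.

Any sequence of choices $w_k(0)=e_\sigma/k$ defines an element of $W$. Choosing the signs according to the noise, we obtain
\[
a_k=\eps^{\gamma-1}\sum_i|\Gamma_i|,\qquad\Gamma_i=\int h_i\,db,\qquad h_i(t)=\psi_k(t)\chi_i(B_t/\eps).
\]
Let $\ell_i=\int h_i^{1/H}\,dt$. The standard deviation of a Wiener integral against $b$ is a multiple of the $\dot H^{1/2-H}(\R)$-norm of the integrand. By Sobolev's inequality this norm dominates the $L^{1/H}$-norm. Now pass to the limit along the piecewise linear approximations of $(B,b)$. We find that, given $B$, the variable $\Gamma_i$ is centred Gaussian with standard deviation at least $c\ell_i^H$.

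At most eight of the $\chi_i$ are nonzero at any point, so $\sum_i\ell_i\ge cT$. Further, $\sum_i\ell_i^2$ is at most the measure of the set of $(t,t')\in J_k^2$ for which each coordinate of $(B_t-B_{t'})/\eps$ is within distance $2$ of $q\Z$. Since $3H>1$,
\[
\E\sum_i\ell_i^2\le C\iint_{J_k^2}\min\Big\{1,\ q^{-3}+\Big(\frac\tau{|t-t'|}\Big)^{3H}\Big\}\,dt\,dt'\le CT\tau .
\]
So $\sum_i\ell_i^2\le k^2T\tau$ outside an event of probability $Ck^{-2}$. H\"older's inequality then gives
\[
\sum_i\ell_i^H\ge\Big(\sum_i\ell_i\Big)^{2-H}\Big(\sum_i\ell_i^2\Big)^{H-1}\ge ck^{-2}T\tau^{H-1}.
\]
Given $B$, each event $\{|\Gamma_i|<k^{-2}\ell_i^H\}$ has probability at most $Ck^{-2}$. By Markov's inequality, outside an event of probability $Ck^{-2}$ the indices for which it occurs carry at most half of $\sum_i\ell_i^H$. The Borel--Cantelli lemma now shows that, almost surely for large $k$,
\[
a_k\ge ck^{-4}\,T\tau^{H\gamma-1}=ck^{-4}\,T^{H\gamma(1+d/2)-d/2}.
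\]
The exponent of $T$ is negative, so \eqref{ak} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{BRS} I.~Bailleul, S.~Riedel, M.~Scheutzow. Random dynamical systems, rough paths and rough flows. \emph{J. Differential Equations} 262:5792--5823, 2017.

\bibitem{BCL} K.~Ball, E.~A.~Carlen, E.~H.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115:463--482, 1994.

\bibitem{CQ} L.~Coutin, Z.~Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122:108--140, 2002.

\bibitem{Davie} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, Art.~ID abm009, 2008.

\bibitem{EFNT} A.~Eden, C.~Foias, B.~Nicolaenko, R.~Temam. \emph{Exponential Attractors for Dissipative Evolution Equations}. Wiley and Masson, 1994.

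\bibitem{FH} P.~K.~Friz, M.~Hairer. \emph{A Course on Rough Paths}. Springer, 2014.

\bibitem{FV} P.~K.~Friz, N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GLS} M.~J.~Garrido-Atienza, K.~Lu, B.~Schmalfu\ss. Random dynamical systems for stochastic evolution equations driven by multiplicative fractional Brownian noise with Hurst parameters $H\in(1/3,1/2]$. \emph{SIAM J. Appl. Dyn. Syst.} 15:625--654, 2016.

\bibitem{GH} A.~Gerasimovi\v cs, M.~Hairer. H\"ormander's theorem for semilinear SPDEs. \emph{Electron. J. Probab.} 24, 2019.

\bibitem{GHN} A.~Gerasimovi\v cs, A.~Hocquet, T.~Nilssen. Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma. \emph{J. Funct. Anal.} 281, 2021.

\bibitem{GT} M.~Gubinelli, S.~Tindel. Rough evolution equations. \emph{Ann. Probab.} 38:1--75, 2010.

\bibitem{HN} R.~Hesse, A.~Neam\c tu. Global solutions and random dynamical systems for rough evolution equations. arXiv:1811.09517, 2018.

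\bibitem{HN2} R.~Hesse, A.~Neam\c tu. Global solutions for semilinear rough partial differential equations. \emph{Stoch. Dyn.} 22, 2022. arXiv:2107.13342.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Lyons} T.~J.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14:215--310, 1998.

\bibitem{MM} T.~Matsuda, A.~Mayorcas. Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion. arXiv:2312.06473, 2023.

\bibitem{MP} T.~Matsuda, N.~Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. \emph{Forum Math. Sigma} 12, 2024.

\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.

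\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22:1679--1706, 1994.

\bibitem{Shaposhnikov} A.~V.~Shaposhnikov. Some remarks on Davie's uniqueness theorem. \emph{Proc. Edinb. Math. Soc.} 59:1019--1035, 2016.

\end{thebibliography}
\end{document}
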